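\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HE}{\mathbb{H}}
\newcommand{\Ht}{\widetilde{\mathbb{H}}}
\newcommand{\Hh}{\widehat{\mathbb{H}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\zh}{\widehat{\mathbf{0}}}

\begin{document}

\title[A core-free semicovering from two coverings]{A core-free semicovering of the Hawaiian Earring from two regular coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fischer and Zastrow showed that the Hawaiian Earring $\HE$ has a semicovering whose corresponding open subgroup of $\pi_1(\HE)$ contains no nontrivial normal subgroup of $\pi_1(\HE)$. We give a short proof of their theorem. Our semicovering is the composition of two regular covering projections, each pulled back from the universal covering of a graph.
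\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected and locally path-connected space, and give the space $\Omega(X,x)$ of loops at $x\in X$ the compact-open topology. A subgroup of $\pi_1(X,x)$ is called {\em open} if the loops representing its elements form an open subset of $\Omega(X,x)$, that is, if it is open in the quotient topology. Brazas \cite{Brazas} proved that the conjugacy classes of open subgroups classify the connected {\em semicoverings} of $X$. These are the local homeomorphisms onto $X$ through which paths and homotopies of paths lift uniquely and continuously. Whether a semicovering is a covering projection is decided by the {\em core} of its subgroup, the largest normal subgroup of $\pi_1(X,x)$ that the subgroup contains: by a theorem of Torabi, Pakdaman and Mashayekhy \cite{Torabi}, the covering projections are those for which the core is open.

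Over the Hawaiian Earring $\HE$, the two notions differ. The standard example is a two-sheeted covering of an infinite cyclic covering of $\HE$; see \cite[\S1.3, Exercise~6]{Hatcher} and \cite[Example~3.8]{Brazas}. Fischer and Zastrow \cite{FZ} showed that the core of an open subgroup of $\pi_1(\HE)$ can even be trivial, in which case the subgroup is called {\em core-free}. They enumerate all finite words in countably many letters, reserve a place for each word in the Cayley graph of the free group, prune this graph, and attach loops to what remains. They then topologize the result by charts and establish the lifting properties by subdivision arguments.

In this article, we obtain a core-free semicovering $q:\Hh\rightarrow\HE$ by composing two regular covering projections. The lifting properties of $q$ are then inherited from its factors. No words are needed, since any given essential loop is detected by sliding its lift far enough along the infinite cyclic covering. The result is stated in full as Theorem~\ref{main}; the factorization is an addition to the theorem of \cite{FZ}. The last section, which is not needed for the proof, shows that both factors must have infinitely many sheets.

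Our first covering projection is the one in Hatcher's exercise, and the use of compositions as a source of semicoverings is due to Brazas \cite{Brazas}. Pullbacks are a standard way of describing coverings of $\HE$; see, for example, \cite{CHP}. From \cite{FZ} we take the idea of unwinding more and more circles as one moves out along a ray, but none of the results. What is new is the choice of the second covering projection and the resulting proof. Apart from elementary covering space theory, we use only one fact, which \cite{FZ} uses for the same purpose: the classical theorem that $\pi_1(\HE)$ injects into the inverse limit of the free groups of finite rank \cite{MM}.

\section{The space $\Hh$}\label{space}

For $i\geqslant 1$, define $l_i:\mathbb{R}\rightarrow\mathbb{R}^2$ by $l_i(t)=\frac{1}{i}(\sin 2\pi t,\,1-\cos 2\pi t)$, and let $C_i$ be the circle $l_i(\mathbb{R})$. By ``the loop $l_i$'' we mean $l_i|_{[0,1]}$. The Hawaiian Earring is the subspace $\HE=\bigcup_{i\geqslant 1}C_i$ of the plane, based at the origin $\zero$. Put $R_n=C_1\cup\dots\cup C_n$, and let $r_n:\HE\rightarrow R_n$ be the retraction which sends every $C_i$ with $i>n$ to $\zero$. Then $r_n\circ r_m=r_n$ for $m\geqslant n$.

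The plan is as follows. A single covering projection onto $\HE$ can unwind only finitely many circles. However, unwinding $C_1$ produces a line with a copy of the remaining circles at every integer, and a second covering projection is free to unwind $C_2,\dots,C_k$ in the $k$th copy. Both projections come from the following standard construction.

\begin{lemma}\label{pullback}
Let $r:Y\rightarrow G$ be a retraction of a path-connected space onto a graph $G\subseteq Y$, and let $u:T\rightarrow G$ be the universal covering projection. Put
\[Y'=\{(z,y)\in T\times Y\mid u(z)=r(y)\}.\]
Then $Y'$ is path-connected and $c:Y'\rightarrow Y$, $c(z,y)=y$, is a covering projection. A lift of a loop $\alpha$ in $Y$ is a loop if and only if $r\circ\alpha$ is null-homotopic in $G$. In particular, $c$ is regular.
\end{lemma}

\begin{proof}
If $U\subseteq G$ is open and evenly covered by $u$, with sheets $U_j$, then $r^{-1}(U)$ is evenly covered by $c$, with sheets $Y'\cap(U_j\times Y)$. The lifts of a loop $\alpha$ are the paths $(\tau,\alpha)$, where $\tau$ is a lift of $r\circ\alpha$ to $T$. As $T$ is simply connected, $\tau$ is a loop if and only if $r\circ\alpha$ is null-homotopic. Finally, by lifting paths, we can join every point of $Y'$ to the path-connected set $c^{-1}(G)=\{(z,u(z))\mid z\in T\}$.
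\end{proof}

{\bf Step 1:} Apply Lemma~\ref{pullback} to $r_1:\HE\rightarrow C_1$ and $l_1:\mathbb{R}\rightarrow C_1$. This gives the covering projection
\[p_1:\Ht=\{(t,x)\in\mathbb{R}\times\HE\mid l_1(t)=r_1(x)\}\longrightarrow\HE,\qquad p_1(t,x)=x.\]
The space $\Ht$ is the union of the line $L=\{(t,l_1(t))\mid t\in\mathbb{R}\}$ and the earrings $E_k=\{k\}\times\bigcup_{i\geqslant 2}C_i$, $k\in\mathbb{Z}$.\vspace{5pt}

{\bf Step 2:} Consider the subspace
\[\Gamma=L\cup\bigcup_{k\geqslant 2}\{k\}\times(C_2\cup\dots\cup C_k)\]
of $\Ht$. It is a locally finite graph with vertices $(k,\zero)$, $k\in\mathbb{Z}$. Collapsing all other circles defines a retraction
\[\rho:\Ht\rightarrow\Gamma,\qquad \rho(t,x)=(t,r_{m(t)}(x)),\quad\mbox{where } m(t)=\max\{1,\lfloor t\rfloor\}.\]
Indeed, $\rho$ is the identity on $L$ and is continuous on each $E_k$, and these sets form a locally finite closed cover of $\Ht$. For every integer $n\geqslant 1$ and every $(t,x)\in\Ht$, we have
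\begin{equation}\label{key}
r_n\circ p_1\circ\rho\,(t,x)=r_n(r_{m(t)}(x))=r_n(x)\qquad\mbox{if } t\geqslant n.
\end{equation}

{\bf Step 3:} Apply Lemma~\ref{pullback} to $\rho:\Ht\rightarrow\Gamma$ and the universal covering projection $T\rightarrow\Gamma$. This gives a covering projection $p_2:\Hh\rightarrow\Ht$ with $\Hh$ path-connected. Since $T$ is a locally finite tree, $\Hh\subseteq T\times\Ht$ is metrizable. Fix a base point $\zh\in p_2^{-1}(0,\zero)$.

\section{The map $q:\Hh\rightarrow\HE$}\label{map}

Put $q=p_1\circ p_2$. Any composition of two covering projections is a semicovering \cite[Proposition~3.7 and Example~3.8]{Brazas}. We include a proof, so that nothing from the theory of semicoverings has to be assumed. Spaces of maps carry the compact-open topology.

\begin{proposition}\label{semi}
The map $q$ is a local homeomorphism. Let $D\subseteq\mathbb{R}^2$ be compact and convex, $d\in D$ and $y\in\Hh$. Then every continuous $f:(D,d)\rightarrow(\HE,q(y))$ has a unique continuous lift $\widehat{f}:(D,d)\rightarrow(\Hh,y)$, and $\widehat{f}$ depends continuously on $f$.
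\end{proposition}

\begin{proof}
These properties are preserved under composition, so it suffices to prove them for a covering projection $c:(Y',y)\rightarrow(Y,c(y))$. Such a map is a local homeomorphism, and lifts are unique because $D$ is connected. Let $M$ be the space of continuous maps $(D,d)\rightarrow(Y,c(y))$. The homotopy
\[F:(M\times D)\times[0,1]\rightarrow Y,\qquad F(f,z,s)=f(d+s(z-d)),\]
is continuous, since $D$ is compact Hausdorff, and starts at the constant map $c(y)$. By the homotopy lifting property \cite[Proposition~1.30]{Hatcher}, it lifts to a homotopy $F'$ which starts at the constant map $y$. The path $F'(f,d,\cdot)$ lies in a fiber and is therefore constant. So $F'(f,\cdot,1)$ is the required lift of $f$, and it depends continuously on $f$ because $F'$ is continuous.
\end{proof}

Taking for $D$ an interval and a triangle, we see that $q$ is a semicovering in the sense of \cite[Definition~3.1]{Brazas}. (There, a homotopy of paths is a map of a triangle which is constant on one edge. Its lift is constant on that edge as well, because the fibers of $q$ are discrete.)

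\section{The core-free open subgroup $K$ of $\pi_1(\HE,\zero)$}\label{subgroup}

Let $K=q_{\#}(\pi_1(\Hh,\zh))$. For $\alpha\in\Omega(\HE,\zero)$, let $\widehat{\alpha}$ be the lift which starts at $\zh$. Since paths and their homotopies lift uniquely, $[\alpha]\in K$ if and only if $\widehat{\alpha}(1)=\zh$.

\begin{proposition}\label{open}
The subgroup $K$ is open.
\end{proposition}

\begin{proof}
By Proposition~\ref{semi}, $\alpha\mapsto\widehat{\alpha}(1)$ is a continuous map from $\Omega(\HE,\zero)$ to the discrete space $q^{-1}(\zero)$. Hence the preimage of $\zh$ is open.
\end{proof}

The classical theorem mentioned in the introduction reads as follows \cite[Theorem~4.1]{MM}: {\em if $\alpha\in\Omega(\HE,\zero)$ is essential in $\HE$, then $r_n\circ\alpha$ is essential in $R_n$ for some $n$.}

\begin{proposition}\label{core}
Let $1\neq g\in\pi_1(\HE,\zero)$. Then $[l_1]^k\,g\,[l_1]^{-k}\notin K$ for all sufficiently large $k$. In particular, $K$ is core-free.
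\end{proposition}

\begin{proof}
Write $g=[\alpha]$ and choose $n$ such that $r_n\circ\alpha$ is essential in $R_n$. Let $(\tau,\alpha)$ be the lift of $\alpha$ to $\Ht$ with $\tau(0)=0$, and let $k$ be any integer with $\tau+k\geqslant n$ on $[0,1]$. Then $\widetilde{\alpha}=(\tau+k,\alpha)$ is the lift of $\alpha$ which starts at $(k,\zero)$, and (\ref{key}) gives
\begin{equation}\label{same}
r_n\circ p_1\circ\rho\circ\widetilde{\alpha}=r_n\circ\alpha.
\end{equation}

Let $\beta(s)=l_1(ks)$ for $s\in[0,1]$, so that $[\beta]=[l_1]^k$, and denote reverse paths by a superscript minus. Suppose that $\beta\cdot\alpha\cdot\beta^-$ lifts to a loop $\gamma_1\cdot\gamma_2\cdot\gamma_3$ at $\zh$. Both $\gamma_1$ and $\gamma_3^-$ lift $\beta$ and start at $\zh$. They are therefore equal, and $\gamma_2$ is a loop. Since $p_2\circ\gamma_1$ is the path $s\mapsto(ks,l_1(ks))$, which ends at $(k,\zero)$, we have $p_2\circ\gamma_2=\widetilde{\alpha}$. Thus $\widetilde{\alpha}$ is a loop which lifts to a loop in $\Hh$. By Lemma~\ref{pullback}, $\rho\circ\widetilde{\alpha}$ is null-homotopic in $\Gamma$. Applying the map $r_n\circ p_1|_\Gamma:\Gamma\rightarrow R_n$ and using (\ref{same}), we find that $r_n\circ\alpha$ is null-homotopic in $R_n$, contrary to the choice of $n$.
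\end{proof}

Together, Propositions~\ref{semi}, \ref{open} and \ref{core} prove:

\begin{theorem}\label{main}
There is a semicovering $q:(\Hh,\zh)\rightarrow(\HE,\zero)$, with $\Hh$ path-connected and metrizable, for which $K=q_{\#}(\pi_1(\Hh,\zh))$ is open in $\pi_1(\HE,\zero)$ and contains no nontrivial normal subgroup of $\pi_1(\HE,\zero)$. Moreover, $q$ is a composition of two regular covering projections.
\end{theorem}

\section{Classical coverings: one versus two projections}

If every lift of an essential loop $\alpha\in\Omega(\HE,\zero)$ to a semicovering space is a loop, then the corresponding subgroup contains all conjugates of $[\alpha]$ and so is not core-free. The loops $l_i$ and their positive powers are essential, because $\HE$ retracts onto $C_i$. This gives a direct proof of the concluding corollary of \cite{FZ} for our subgroup.

\begin{corollary}\label{nocov}
No covering projection onto $\HE$ corresponds to the subgroup $K$. In particular, $q$ is not a covering projection.
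\end{corollary}

\begin{proof}
Given a covering projection onto $\HE$, an evenly covered neighborhood of $\zero$ contains $C_i$ for all large $i$. For such $i$, every lift of the loop $l_i$ is a loop. Hence the corresponding subgroup is not core-free, whereas $K$ is.
\end{proof}

\begin{remark}
Let $c_1:Y_1\rightarrow\HE$ and $c_2:Y_2\rightarrow Y_1$ be covering projections of path-connected spaces. If either has finitely many sheets, then the subgroup corresponding to $c_1\circ c_2$ is not core-free. Indeed, for large $i$, all lifts of $l_i$ to $Y_1$ are loops, as above. If $c_2$ has $m<\infty$ sheets, then each of these loops permutes a fiber of $m$ points, so all lifts of the $m!$-fold power of $l_i$ to $Y_2$ are loops. If $c_1$ has finitely many sheets, then for still larger $i$, each of the finitely many lifts of $l_i$ to $Y_1$ lies in a set evenly covered by $c_2$, so all lifts of $l_i$ to $Y_2$ are loops. In particular, no solution to \cite[\S1.3, Exercise~6]{Hatcher} is core-free.
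\end{remark}

\begin{thebibliography}{00}

\bibitem{Brazas} J. Brazas, {\em Semicoverings: a generalization of covering space theory}, Homology, Homotopy and Applications {\bf 14} (2012) 33--63.

\bibitem{CHP} G.R. Conner, W. Herfort and P. Pave\v{s}i\'c, {\em Some anomalous examples of lifting spaces}, arXiv:1708.00877.

\bibitem{FZ} H. Fischer and A. Zastrow, {\em A core-free semicovering of the Hawaiian Earring}, Topology and its Applications {\bf 160} (2013) 1957--1967; arXiv:1301.3746.

\bibitem{Hatcher} A. Hatcher, Algebraic Topology, Cambridge University Press, 2002.

\bibitem{MM} J.W. Morgan and I. Morrison, {\em A van Kampen theorem for weak joins}, Proceedings of the London Mathematical Society {\bf 53} (1986) 562--576.

\bibitem{Torabi} H. Torabi, A. Pakdaman and B. Mashayekhy, {\em On the Spanier groups and covering and semicovering spaces}, arXiv:1207.4394.

\end{thebibliography}

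\end{document}
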